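# The fibers of the LMO invariant on Seifert fibered spaces and their connected sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when two connected sums of Seifert fibered rational homology spheres over $S^2$ have the same LMO invariant. The invariant records the orders of the lens space summands, the multiplicities and Euler number of every other summand, the total Casson–Walker invariant, and nothing else. Its $sl(2)$ reduction already carries all of this. The proof uses the divergence of the $sl(2)$ series to turn an identity between products of power series into an identity between products of linear polynomials, where unique factorization applies. We also show that the LMO invariant does not detect L-spaces, taut foliations, left-orderability, or rationality of surface singularities.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Some lemmas. 4. The classification. 5. Some computations.

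## 1. Introduction

Bar-Natan and Lawrence [BL] computed the LMO invariant $Z$ of lens spaces and of Seifert fibered spaces, and asked how well it separates them. They found that it separates the integral homology spheres in this family. For rational homology spheres they observed that it depends only on a short list of parameters.

That leaves two questions. Can every parameter on the list be recovered? And can the summands of a connected sum be recovered from the product of their invariants? This note answers both.

### 1.1. The main result: when two LMO invariants agree

All manifolds are oriented. We write $\lambda_w$ for the Casson–Walker invariant, normalized as in [BL].

**Definition 1.1.** Let $b\in\mathbb Z$, and let $0<q_i<p_i$ be pairs of coprime integers. Let $S^3(b;p_1/q_1,\dots,p_n/q_n)$ be the result of surgery on a $(-b)$-framed unknot and $n$ of its meridians, with coefficients $p_i/q_i$. Its *Euler number* is
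$$e=b+\sum_i q_i/p_i .$$
We always assume $e\ne0$, so that the manifold is a rational homology sphere with $|H_1|=|e|\prod p_i$. If $n\le2$ it is a lens space or $S^3$. If $n\ge3$ we call it *large*, and its *type* is the pair consisting of $e$ and the multiset $\{p_1,\dots,p_n\}$.

**Definition 1.2.** Let $\mathcal S$ be the class of finite connected sums of large Seifert fibered spaces and lens spaces $L_{p,q}$ with $p\ge2$. The *profile* of such a sum consists of two multisets: the types of its large summands, and the orders $p$ of its lens space summands.

Let $W(M)\in\mathbb Q[[\hbar]]$ be the $sl(2)$ reduction of $Z(M)$. Up to normalization it is the Ohtsuki series [Oh].

**Theorem 1** (proof in Section 4.1). *For $M,M'\in\mathcal S$ the following are equivalent:*

1. $Z(M)=Z(M')$;
2. $W(M)=W(M')$;
3. *$M$ and $M'$ have the same profile, and $\lambda_w(M)=\lambda_w(M')$.*

The theorem has consequences in both directions, proven in Section 5.

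**Corollary 1.3.** *On $\mathcal S$, the LMO invariant determines $|H_1|$ and the number of prime summands, and it is finite-to-one. It distinguishes each connected sum of Seifert fibered integral homology spheres from every other member of $\mathcal S$.*

**Corollary 1.4.** *Arbitrarily many distinct irreducible manifolds can share an LMO invariant. There are two Seifert fibered rational homology spheres with the same LMO invariant, of which exactly one is an L-space, exactly one has a co-oriented taut foliation, and exactly one has a left-orderable fundamental group.*

For plumbed manifolds we prove one direction of the classification.

**Theorem 2** (proof in Section 4.2). *Let $M$ and $M'$ be given by negative definite plumbing trees of spheres, each with a vertex of valency at least $3$. If they have the same splice diagram and $|H_1(M)|=|H_1(M')|$, then*
$$Z(M)=\exp\Big(\frac{\lambda_w(M)-\lambda_w(M')}{4}\,\theta\Big)Z(M').$$

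**Remark 1.5.** These results fall short of the general separation problem that motivates [BL]. We prove nothing about hyperbolic manifolds or about knots, and we do not prove the converse of Theorem 2 for splice diagrams with more than one node.

### 1.2. Plan of the proof

Up to a convergent factor, $W(M)$ is a product of divergent series, one for each large summand. Each of these has two natural sums near $\hbar>0$, which differ by explicit exponentially small terms.

We show that any polynomial relation among the series, with convergent coefficients, survives translation by the coefficients of those small terms. An equality of two products therefore becomes an equality of two products of linear polynomials, and unique factorization matches the factors. The matched factors determine the types. The convergent factor left over determines the lens space summands.

### 1.3. Plan of the paper

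Section 2 collects the formulas that we take from [BL]. Section 3 contains the analysis. Section 4 proves the two theorems, and Section 5 proves the corollaries.

### 1.4. Earlier work

For a single integral homology sphere, Theorem 1 is due to [BL]. The implication $(3)\Rightarrow(1)$ is immediate from their formulas, so the new content is $(2)\Rightarrow(3)$.

The integral that we use goes back to Lawrence and Rozansky [LR]. Its poles and residues were studied in [CG, GMP, AM], and for rational homology spheres in [Ch]. Lemma 3.3 is an elementary instance of Écalle's principle that alien derivatives preserve algebraic relations; see [MS]. Theorem 2 is the diagrammatic counterpart of a theorem of Gukov, Katzarkov and Svoboda [GKS] on the sum of the $\widehat Z$ invariants.

## 2. Preliminaries

### 2.1. Formulas for the LMO invariant

We use the notation of [BL]. Thus $\Omega$ is the wheels element, $\theta$ is the theta graph, and $\langle\cdot,\cdot\rangle$ is the pairing that glues legs. The element $\Omega_{x/p}$ is $\Omega$ with legs colored $x$ and a factor $1/p$ for each leg. We write $s_{xy}$ for the strut with ends $x$ and $y$, and $S(q/p)$ for the Dedekind symbol.

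The invariant $Z$ is multiplicative under connected sum, and the coefficient of $\theta$ in $Z(M)$ is $\lambda_w(M)/4$. By [BL, Section 5],
$$Z(L_{p,q})=e^{\lambda_w\theta/4}\,\langle\Omega,\Omega\rangle^{-1}\langle\Omega_x,\Omega_{x/p}\rangle. \tag{1}$$
For $M=S^3(b;p_1/q_1,\dots,p_n/q_n)$, the same section gives
$$Z(M)=\exp\Big(\frac{\lambda_w+\kappa}{4}\,\theta\Big)\,\langle\Omega,\Omega\rangle^{-1}\Big\langle \exp\frac{s_{xx}}{2e},\ \Omega_x^{2-n}\prod_i\Omega_{x/p_i}\Big\rangle, \tag{2}$$
where
$$\kappa=\frac{n-2-\sum_i p_i^{-2}}{12e},\qquad 
\lambda_w=\frac1{12}\Big(e-3\operatorname{sign}e-\sum_iS(q_i/p_i)\Big)-\kappa. \tag{3}$$

### 2.2. The $sl(2)$ reduction

Put $\varphi(u)=\sinh(u)/u$. In the $sl(2)$ reduction of [BL, Section 5.3],
$$\theta=12\hbar,\qquad \Omega=\varphi\big(\sqrt{\hbar s/2}\big),\qquad \langle s^m,s^m\rangle=(2m+1)!,$$
where $s$ is the strut.

**Definition 2.1.** For a type $T=(e;p_1,\dots,p_n)$, set
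$$F_T(u)=\frac{\prod_i\varphi(u/p_i)}{\varphi(u)^{n-2}}=\sum_{m\ge0}f_mu^{2m},
\qquad
R_T(\hbar)=\sum_{m\ge0}f_m\frac{\Gamma(m+\frac32)}{\Gamma(\frac32)}\Big(\frac\hbar e\Big)^m .$$
The constant term of $R_T$ is $1$.

Since $(2m+1)!/(4^m m!)=\Gamma(m+\frac32)/\Gamma(\frac32)$, Equations (1) and (2) reduce to
$$W(L_{p,q})=e^{3\lambda_w\hbar}\,\frac{\varphi(\hbar/2p)}{\varphi(\hbar/2)},
\qquad
W(M)=e^{3(\lambda_w+\kappa)\hbar}\,\frac{R_T(\hbar)}{\varphi(\hbar/2)}, \tag{4}$$
where $M$ is large of type $T$.

### 2.3. Watson's lemma

A holomorphic function $f$ on a sector with vertex $0$ has the *Gevrey expansion* $\sum a_m\hbar^m$ if, for some $C$, all $N$ and all small $\hbar$ in the sector,
$$\Big|f(\hbar)-\sum_{m<N}a_m\hbar^m\Big|\le C^{N+1}N!\,|\hbar|^N .$$
Such functions form a ring that contains the convergent series, and taking the expansion is a ring homomorphism. *Watson's lemma* says that this homomorphism is injective when the opening of the sector exceeds $\pi$ [Ba, MS].

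Let $\mathcal O$ be the field of convergent Laurent series in $\hbar$, and let $K=\mathbb C((\hbar))$.

## 3. Some lemmas

### 3.1. Two sums of one series

Fix a type $T$, so that $n\ge3$ and all $p_i\ge2$. The function $B(\xi)=F_T(\sqrt{\xi/e})$ is meromorphic, and its poles lie among the points $-\pi^2k^2e$ with $k\ge1$. For $0<\alpha<\pi$ set
$$R_T^{\pm}(\hbar)=\frac{\hbar^{-3/2}}{\Gamma(\frac32)}\int_0^{\infty e^{\pm i\alpha}}e^{-\xi/\hbar}\,\xi^{1/2}B(\xi)\,d\xi. \tag{5}$$

On a closed sector that meets the real axis only at $0$ we have $|B(\xi)|\le Ce^{c|\xi|^{1/2}}$. Together with Cauchy's estimates near $0$, this bounds the $N$th Taylor remainder of $B$ on such a sector by $C_1^{N+1}|\xi|^Ne^{c|\xi|^{1/2}}$.

Letting $\alpha$ vary, we find that $R_T^+$ is holomorphic for $-\pi/2<\arg\hbar<3\pi/2$. Integrating the remainder bound shows that it has the Gevrey expansion $R_T$ on every closed subsector. The same holds for $R_T^-$ on $-3\pi/2<\arg\hbar<\pi/2$. Watson's lemma, applied after clearing a power of $\hbar$, now gives the following.

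**Lemma 3.1.** *Let $T_1,\dots,T_m$ be types and let $\Phi\in\mathcal O[X_1,\dots,X_m]$. If $\Phi(R_{T_1},\dots,R_{T_m})=0$ in $K$, then $\Phi(R^\pm_{T_1},\dots,R^\pm_{T_m})=0$ for both signs and all small $\hbar>0$.* ∎

Next we compare the two sums.

**Lemma 3.2.** *Let $\hbar>0$. If $e>0$, then $R_T^-=R_T^+$. If $e<0$, then*
$$R_T^-(\hbar)-R_T^+(\hbar)=\hbar^{-3/2}\sum_{k\ge1}e^{-\pi^2k^2|e|/\hbar}\,P_{T,k}(\hbar), \tag{6}$$
*where the $P_{T,k}$ have these properties.*

1. *$P_{T,k}$ is a polynomial in $\hbar^{-1}$ of degree at most $n-3$, with coefficients $O(k^{n-3})$.*
2. *$P_{T,1}\ne0$.*
3. *On the progression $k\equiv1 \pmod{2\prod p_i}$, $P_{T,k}$ is a polynomial in $k$ of degree exactly $n-3$. Its leading coefficient is $\gamma\,\hbar^{3-n}$ with $\gamma\in\mathbb C^\times$.*

*Proof.* Take $\alpha=\pi/4$ in (5). If $e>0$, there are no poles between the two rays.

If $e<0$, put $E=|e|$ and substitute $\xi=Ev^2$. Then
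$$B(\xi)=\Big(\prod_i p_i\Big)v^{-2}G(v),\qquad G(v)=\frac{\prod_i\sin(v/p_i)}{\sin^{n-2}v},$$
and so
$$R_T^\pm=\frac{4E^{3/2}\prod_i p_i}{\sqrt\pi}\,\hbar^{-3/2}\int_0^{\infty e^{\pm i\pi/8}}e^{-Ev^2/\hbar}\,G(v)\,dv .$$
Close the contour by vertical segments at $\operatorname{Re}v=\pi(k+\frac12)$. There $G$ grows at most exponentially, so the Gaussian factor makes their contributions tend to $0$. The residue theorem gives (6), with
$$P_{T,k}=8i\sqrt\pi\,E^{3/2}\Big(\prod_i p_i\Big)\operatorname*{Res}_{y=0}\ e^{-E(2\pi ky+y^2)/\hbar}\,G(\pi k+y).$$

The function $G$ has period $2\pi\prod p_i$, and its poles have order at most $n-2$. This proves property 1.

On the progression in property 3 we have $G(\pi k+y)=G(\pi+y)$. Since every $p_i\ge2$, this has a pole of order exactly $n-2$ at $y=0$. Hence the term of top degree in $k$, which is also the term of top degree in $\hbar^{-1}$, is a nonzero constant times $(k/\hbar)^{n-3}$. This proves properties 2 and 3. ∎

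### 3.2. Relations survive translation

Fix types $T_1,\dots,T_m$, not necessarily distinct, with Euler numbers $e_j$. Write $R=(R_{T_1},\dots,R_{T_m})$, and define $R^\pm$ likewise.

For $\omega>0$ define a vector $P_\omega\in\mathcal O^m$ as follows. Its $j$th entry is $P_{T_j,k}$ if $e_j<0$ and $\omega=\pi^2k^2|e_j|$ for some $k\ge1$, and is $0$ otherwise. The $e_j$ are rational, so every $\omega$ with $P_\omega\neq0$ lies in a fixed discrete semigroup $\Sigma=(\pi^2/D)\mathbb Z_{>0}$. By Lemma 3.2,
$$R^-=R^++\hbar^{-3/2}\sum_{\omega\in\Sigma}e^{-\omega/\hbar}P_\omega. \tag{7}$$
Let $V\subset K^m$ be the $K$-span of the vectors $P_\omega$.

**Lemma 3.3.** *If $\Phi\in\mathcal O[X_1,\dots,X_m]$ satisfies $\Phi(R)=0$, then $\Phi(R+\tau)=0$ for all $\tau\in V$.*

*Proof.* Let $I$ be the ideal of polynomials over $\mathcal O$ that vanish at $R$. Let $\partial_\omega$ be differentiation with respect to the variables $X$ in the direction $P_\omega$. We prove that $\partial_\omega I\subset I$, by induction on $\omega\in\Sigma$.

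Let $\Psi\in I$. By Lemma 3.1, $\Psi(R^+)=\Psi(R^-)=0$. Taylor's formula and (7) therefore give, for small $\hbar>0$,
$$0=\sum_{l\ge1}\frac{\hbar^{-3l/2}}{l!}\sum_{\omega_1,\dots,\omega_l\in\Sigma}e^{-(\omega_1+\dots+\omega_l)/\hbar}\,\big(\partial_{\omega_1}\cdots\partial_{\omega_l}\Psi\big)(R^+),$$
where $l$ is at most the degree of $\Psi$.

Consider a term with $\omega_1+\dots+\omega_l\le\omega$, other than the one with $l=1$ and $\omega_1=\omega$. Every $\omega_i$ in it is less than $\omega$. By the induction hypothesis its polynomial lies in $I$, and by Lemma 3.1 the term vanishes.

The terms with $\omega_1+\dots+\omega_l>\omega$ add up to $O(e^{-(\omega+\epsilon)/\hbar})$ for some $\epsilon>0$. This follows from the discreteness of $\Sigma$ and property 1 of Lemma 3.2.

Hence $(\partial_\omega\Psi)(R^+)$ is exponentially small as $\hbar\downarrow0$. Its asymptotic expansion is $(\partial_\omega\Psi)(R)$, which must then be zero. This completes the induction.

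It follows that all iterated derivatives of $\Phi$ in directions from $V$ vanish at $R$. Taylor's formula over $K$ gives the lemma. ∎

### 3.3. Recognizing a type

**Lemma 3.4.** *Let $T$ and $T'$ be types with negative Euler numbers. Suppose that for some $c\in K^\times$ we have $R_T=cR_{T'}$, and that for every $\omega$ the coefficient of $e^{-\omega/\hbar}$ in (6) for $T$ is $c$ times the corresponding coefficient for $T'$. Then $T=T'$.*

*Proof.* By property 2 of Lemma 3.2, the least $\omega$ that occurs for $T$ is $\pi^2|e|$, and for $T'$ it is $\pi^2|e'|$. So $e=e'$, and $P_{T,k}=cP_{T',k}$ for all $k$.

Restrict to $k\equiv1\pmod{2\prod p_i\prod p_i'}$. Both sides are then polynomials in $k$ over $K$, and they agree for infinitely many $k$. By property 3, comparing degrees gives $n=n'$, and comparing leading coefficients shows that $c$ is a complex number. The constant terms of $R_T$ and $R_{T'}$ force $c=1$.

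Thus $R_T=R_{T'}$, and since $e=e'$ we get $F_T=F_{T'}$. The order of $F_T$ at $u=i\pi k$ is
$$\#\{i: p_i\mid k\}-(n-2).$$
By Möbius inversion these orders determine the multiset $\{p_i\}$. ∎

## 4. The classification

### 4.1. Proof of Theorem 1

The main step is that the series $R_T$ are multiplicatively independent modulo convergent series.

**Proposition 4.1.** *Let $T_1,\dots,T_a$ and $T'_1,\dots,T'_{a'}$ be types. If*
$$u\prod_{j=1}^aR_{T_j}=\prod_{j=1}^{a'}R_{T'_j}\qquad\text{for some }u\in\mathcal O,$$
*then the two lists agree up to order, and $u=1$.*

*Proof.* We use induction on $a+a'$, the case of two empty lists being trivial.

Suppose some list is nonempty. Replacing $\hbar$ by $-\hbar$ changes the sign of every Euler number in Definition 2.1. Since $u\ne0$, we may also exchange the two lists. So we may assume that $T_1$ has a negative Euler number.

Apply Lemma 3.3 to the concatenation of the two lists and the polynomial $\Phi=u\prod X_j-\prod X'_j$. For all $(\tau,\tau')\in V$ we get
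$$u\prod_j\big(R_{T_j}+\tau_j\big)=\prod_j\big(R_{T'_j}+\tau'_j\big). \tag{8}$$
This is an identity between polynomial functions on the finite-dimensional $K$-vector space $V$. The field $K$ is infinite, so these functions form a unique factorization domain.

Each factor in (8) is nonzero and has degree at most one. By Lemma 3.2, it has degree one exactly when its Euler number is negative. In particular $R_{T_1}+\tau_1$ is irreducible, so there are an index $j$ and a scalar $c\in K^\times$ with
$$R_{T_1}+\tau_1=c\,\big(R_{T'_j}+\tau'_j\big)\quad\text{on }V.$$
The type $T'_j$ then has a negative Euler number as well. Evaluating at $0$ and at the vectors $P_\omega$ gives the hypotheses of Lemma 3.4, so $T_1=T'_j$. Cancel this common factor and apply the induction hypothesis. ∎

*Proof of Theorem 1.* The implication $(1)\Rightarrow(2)$ is trivial.

For $(3)\Rightarrow(1)$, multiply Equations (1) and (2) over the summands. The number $\kappa$ depends only on the type, and $\lambda_w$ is additive. So the product depends only on the profile and the total value of $\lambda_w$.

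For $(2)\Rightarrow(3)$, suppose $W(M)=W(M')$. The coefficient of $\hbar$ gives $\lambda_w(M)=\lambda_w(M')$. By (4), each side is a nonzero convergent series times the product of the $R_T$ over the large summands. By Proposition 4.1, the large summands of $M$ and $M'$ have the same types.

Cancel their contributions, and cancel $e^{3\lambda_w\hbar}$. If $m_1,\dots,m_l$ and $m'_1,\dots,m'_{l'}$ are the orders of the lens space summands, what remains is
$$\prod_{i=1}^{l}\frac{\varphi(\hbar/2m_i)}{\varphi(\hbar/2)}=\prod_{i=1}^{l'}\frac{\varphi(\hbar/2m'_i)}{\varphi(\hbar/2)} .$$
Both sides are meromorphic. The order of the left side at $\hbar=2\pi ik$ is $\#\{i:m_i\mid k\}-l$. Since all orders $m_i,m_i'$ are at least $2$, taking $k=1$ gives $l=l'$. Möbius inversion then gives $\{m_i\}=\{m'_i\}$. ∎

### 4.2. Plumbed manifolds

We recall the definition of a splice diagram from [NW]. Let $L=(l_{vw})$ be the matrix of a negative definite plumbing tree, and let $(l^{vw})$ be its inverse. Let $\delta_v$ be the valency of the vertex $v$. A *leaf* has $\delta_v=1$, and a *node* has $\delta_v\ge3$.

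At each node, give each incident edge the weight $\det(-L')$, where $L'$ is the matrix of the branch cut off by that edge. Suppressing the vertices of valency $2$ gives the *splice diagram*.

Let $v$ and $w$ be leaves or nodes, and not the same leaf. By [NW, Theorem 12.2],
$$l^{vw}=-\ell_{vw}/|H_1|, \tag{9}$$
where $\ell_{vw}$ is the product of the weights adjacent to, but not on, the path from $v$ to $w$ in the splice diagram.

*Proof of Theorem 2.* The surgery link is a connected sum of Hopf links, one for each edge. We use three formulas for the wheeled Kontsevich integral from [BL, Sections 3.3 and 4.2]:

- the $0$-framed Hopf link has the value $\langle\Omega,\Omega\rangle^{-1}\exp s_{xy}$;
- a connected sum along $x$ multiplies the two values, with an extra factor $\langle\Omega,\Omega\rangle\Omega_x^{-1}$;
- an integer framing $f$ on $x$ contributes $\exp(fs_{xx}/2-f\theta/48)$.

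The wheeled Kontsevich integral of the link is therefore
$$\langle\Omega,\Omega\rangle^{-1}\,e^{-\theta\operatorname{tr}L/48}\,\prod_v\Omega_v^{1-\delta_v}\,\exp\Big(\frac12\sum_{v,w}l_{vw}s_{vw}\Big).$$
The surgery formula of [BL, Section 3.5] multiplies this by $\prod_v\Omega_v$, integrates, and corrects by a power of $e^\theta$. So for some rational number $c$,
$$Z(M)=e^{c\theta}\,\langle\Omega,\Omega\rangle^{-1}\Big\langle\exp\Big(-\frac12\sum_{v,w}l^{vw}s_{vw}\Big),\ \prod_v\Omega_v^{2-\delta_v}\Big\rangle .$$

Vertices of valency $2$ carry no legs, so they drop out. A leaf $w$ carries exactly one factor $\Omega_w$. By [BL, Section 3.2], gluing $\exp(\alpha s_{ww}/2)$ into $\Omega_w$ multiplies it by $e^{\alpha\theta/48}$. Hence the diagonal entries $l^{ww}$ at leaves can be deleted, at the cost of changing $c$.

By (9), all the remaining entries depend only on the splice diagram and $|H_1|$. So $Z(M)$ and $Z(M')$ differ by a factor $e^{c'\theta}$, and the coefficient of $\theta$ identifies $c'$. ∎

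## 5. Some computations

### 5.1. What the invariant separates

*Proof of Corollary 1.3.* Lens spaces and large Seifert fibered spaces are prime, so the profile determines the number of prime summands. It determines $|H_1|$ by Definition 1.1. Given a type, there are finitely many choices of the $q_i$, and each choice determines $b$. There are also finitely many lens spaces of each order. So the invariant is finite-to-one on $\mathcal S$.

If the $p_i$ are pairwise coprime, the congruences
$$e\prod_jp_j\equiv q_i\prod_{j\ne i}p_j \pmod{p_i}$$
determine the $q_i$, and so the type determines the manifold. A connected sum of Seifert fibered integral homology spheres has no lens space summands, and the multiplicities in each of its summands are pairwise coprime. Thus its profile determines it. ∎

### 5.2. What the invariant does not separate

*Proof of Corollary 1.4.* Let $p\ge11$ be prime, and consider
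$$S^3\Big(-1;\ \frac pq,\ \frac p{p-q},\ \frac71\Big),\qquad 1\le q\le\frac{p-1}2 .$$
All these manifolds have type $(1/7;\,p,p,7)$. Since $S(q/p)+S((p-q)/p)=0$, Equation (3) shows that they have the same $\lambda_w$. By Theorem 1 they have the same LMO invariant. Their base orbifolds are hyperbolic, so their Seifert fibrations are unique [Sc], and they are pairwise non-homeomorphic.

For the second assertion, take
$$M_1=S^3\Big(-1;\ \frac{25}{2},\ \frac{25}{22},\ \frac81\Big),\qquad 
M_2=S^3\Big(-1;\ \frac{25}{7},\ \frac{25}{17},\ \frac81\Big).$$
Both have type $(17/200;\,25,25,8)$. Dedekind reciprocity gives
$$S\Big(\frac2{25}\Big)+S\Big(\frac{22}{25}\Big)=\frac{240-120}{25}=\frac{0+120}{25}=S\Big(\frac7{25}\Big)+S\Big(\frac{17}{25}\Big).$$
So $\lambda_w(M_1)=\lambda_w(M_2)$, and $Z(M_1)=Z(M_2)$.

We now use the following criterion [JN, Na, LS, BGW]. Consider a Seifert fibered rational homology sphere with $b=-1$ and three exceptional fibers, and order the numbers $q_i/p_i$ as $r_1\ge r_2\ge r_3$. The following are equivalent:

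- it is not an L-space;
- it has a co-oriented taut foliation;
- its fundamental group is left-orderable;
- there are coprime integers $0<a<m$ with $r_1<a/m<1-r_2$ and $r_3<1/m$.

For $M_1$ we have $r_1=22/25>7/8=1-r_2$, so no such integers exist. For $M_2$ we have $17/25<5/7<18/25$ and $1/8<1/7$, so $a/m=5/7$ works. ∎

**Remark 5.1.** The Euler numbers of $M_1$ and $M_2$ have the same sign. After reversing both orientations if necessary, which preserves the equality of their invariants, both are links of normal surface singularities. Such a singularity is rational exactly when its link is an L-space [Ne]. Hence the LMO invariant of the link does not determine whether the singularity is rational.
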